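\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\epsi}{\epsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp rates of selection for MFGs]{Sharp rates in the selection problem for first-order stationary mean-field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

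\begin{abstract}
We quantify the vanishing discount limit for first-order stationary mean-field games with a quadratic Hamiltonian and a coupling that behaves like $m^\alpha$. The density is allowed to vanish. For every smooth potential on the $d$-dimensional torus, the normalized value functions converge uniformly to the selected solution with every exponent below $\min\{\frac13,\frac{\alpha}{d\alpha+2},\frac1\alpha\}$. This exponent is optimal for all $d$ and $\alpha$, and it is reached for analytic potentials. When $d\geq2$, an algebraic rate holds for all potentials of class $C^s$ if and only if $s>2d-2$. Below this threshold, the convergence can be arbitrarily slow.
\end{abstract}

\maketitle

\section{Introduction}

A stationary mean-field game (MFG) couples a Hamilton--Jacobi equation for the value function of an agent with a transport equation for the density of the population. Ergodic solutions are commonly built by adding a discount and sending it to zero. In first-order games, the limit density can vanish on open sets. The ergodic value function is then not unique, and the discount selects one. We determine how fast this happens in the following model, studied by Gomes, Mitake and Terai in \cite{GMT}.

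\begin{problem}\label{P1}
Let $\Tt^d=\Rr^d/\mathbb Z^d$, let $V\in C(\Tt^d)$, let $g:[0,\infty)\to\Rr$ be continuous and strictly increasing, and let $\epsi>0$. Find $u^\epsi$ and $m^\epsi\geq0$ such that
\begin{equation}\label{DP}
\begin{cases}
\epsi u^\epsi+\frac12|Du^\epsi|^2+V(x)=g(m^\epsi)&\text{in }\Tt^d,\\
\epsi m^\epsi-\div(m^\epsi Du^\epsi)=\epsi&\text{in }\Tt^d.
\end{cases}
\end{equation}
\end{problem}

The limit $\epsi\to0$ leads to the ergodic game.

\begin{problem}\label{P2}
Find $u$, a probability density $m$, and $\bar H\in\Rr$ such that
\begin{equation}\label{CP}
\begin{cases}
\frac12|Du|^2+V(x)=g(m)+\bar H&\text{in }\Tt^d,\\
-\div(mDu)=0&\text{in }\Tt^d.
\end{cases}
\end{equation}
\end{problem}

We use the growth condition of the selection theorem in \cite{GMT}, but we drop the lower bounds on $\alpha$ imposed there in high dimensions.

\begin{hyp}\label{A}
The coupling $g$ is $C^1$ on $(0,\infty)$, and there are $\alpha,c_1,c_2>0$ such that $c_1z^{\alpha-1}\leq g'(z)\leq c_2z^{\alpha-1}$ for all $z>0$.
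\end{hyp}

This assumption is in force throughout the paper, and we write
\[
p=1+\frac2\alpha,\qquad q=p+1,\qquad \langle f\rangle=f-\int_{\Tt^d}f\,dx .
\]

\begin{definition}
A weak solution of Problem \ref{P1} or \ref{P2} has its value function in $W^{1,q}(\Tt^d)$ and its nonnegative density in $L^{1+\alpha}(\Tt^d)$. The first equation holds a.e.\ with $\leq$, and with equality a.e.\ where the density is positive. The second equation holds in the sense of distributions.
\end{definition}

By \cite{MT}, which builds on \cite{CG}, Problem \ref{P1} has exactly one weak solution. The regular weak solutions of \cite{GMT} are weak solutions, as one sees by bootstrapping in the inequality $|Du^\epsi|^2\leq C(1+(m^\epsi)^\alpha+|u^\epsi|)$.

For a single convex Hamilton--Jacobi equation, the convergence of the discounted solutions was proved in \cite{DFIZ}. Rates were obtained under dynamical hypotheses in \cite{MS} and \cite{Ni}. Without such hypotheses, the convergence can be arbitrarily slow even for smooth one-dimensional data \cite{Ni}. For second-order MFGs, see \cite{CardP}.

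For Problem \ref{P1}, convergence was proved in \cite{GMT} when $V$ has small oscillation, in which case $m>0$. For general $V$, the selection theorem of \cite{GMT} states that $m^\epsi\to m$ and that each weak limit of $\langle u^\epsi\rangle$ minimizes
\begin{equation}\label{crit}
u\mapsto\int_{\Tt^d}\langle u\rangle\,m\,dx
\end{equation}
among the solutions of Problem \ref{P2}. This criterion was extended to other Hamiltonians in \cite{MT}. Terai \cite{Ter} then gave a condition for the uniqueness of the minimizer, which covers \eqref{CP} for $V\in C^1$. Together with the compactness in \cite{MT}, it yields weak convergence of the whole family. These results give no rate, and we know of none when $m$ vanishes.

Let $\bar u$ be the minimizer of \eqref{crit} with zero mean (see Corollary \ref{unique}), and set
\[
\Ee(\epsi)=\|\langle u^\epsi\rangle-\bar u\|_{L^\infty(\Tt^d)} .
\]
All estimates below are for sufficiently small $\epsi$, with constants independent of $\epsi$. Our main result shows that, in contrast with the scalar case, smooth potentials have a universal rate, and it identifies the best exponent.

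\begin{theorem}\label{T1}
Suppose that Assumption \ref{A} holds, and let
\[
\gamma=\min\Big\{\frac13,\ \frac{\alpha}{d\alpha+2},\ \frac1\alpha\Big\}.
\]
\begin{enumerate}
\item If $V\in C^\infty(\Tt^d)$, then $\Ee(\epsi)\leq C_\eta\epsi^{\gamma-\eta}$ for every $\eta>0$.
\item If $V$ is real analytic, or if $d=1$, then $\Ee(\epsi)\leq C\epsi^\gamma$.
\item For every $d$ and $g$, there is $V\in C^\infty(\Tt^d)$ with $\Ee(\epsi)\geq c\,\epsi^\gamma|\log\epsi|^{-2}$. If $\gamma=\frac13$ or $\gamma=\frac{\alpha}{d\alpha+2}$, the logarithm can be omitted. In the latter case, for $d\geq2$, $V$ can be taken to be a trigonometric polynomial.
\end{enumerate}
\end{theorem}

For example, if $g(m)=m$, then $\gamma=\frac1{d+2}$. The upper bounds are proved in Section \ref{conv}, and the lower bounds in Section \ref{ex}. Each of the three exponents has its own cause. Agents are slow to cross a plateau of $V$, they congest a thin channel, and mass shifts between wells with flat edges.

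Next, we ask how smooth $V$ must be. For real $s>0$, $C^s$ denotes the usual H\"older class, and we put
\[
\kappa=\frac{2d-2}{s},\qquad \nu=\max\Big\{3,\ d+\frac2\alpha\Big\},\qquad
\gamma_s=\min\Big\{\frac{1-\kappa}{\nu+\kappa},\ \frac1\alpha\Big\}.
\]
Note that $\gamma_s\to\gamma$ as $s\to\infty$.

\begin{theorem}\label{T2}
Suppose that Assumption \ref{A} holds, that $d\geq2$, and that $V\in C^s(\Tt^d)$ with $s>2d-2$. Then
\begin{equation}\label{main}
\Ee(\epsi)+\|m^\epsi-m\|_{L^1}+\|\epsi u^\epsi+\bar H\|_{L^\infty}^{1/2}
+\frac1\epsi\int_{\Tt^d}(g(m^\epsi)-g(m))(m^\epsi-m)\,dx\leq C\epsi^{\gamma_s}.
\end{equation}
If $V$ is real analytic, or if $d=1$ and $V$ is continuous, \eqref{main} holds with $\gamma$ in place of $\gamma_s$.
\end{theorem}

The condition $s>2d-2$ cannot be weakened, as we prove in Section \ref{rough}.

\begin{theorem}\label{T3}
Suppose that Assumption \ref{A} holds and that $d\geq2$.
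\begin{enumerate}
\item Let $s<2d-2$, and let $\omega$ be any function with $\omega(\epsi)\to0$ as $\epsi\to0$. Then there is $V\in C^s(\Tt^d)$ with $\Ee(\epsi)\geq\omega(\epsi)$ for all small $\epsi$.
\item Let $s\geq2d-2$. Then there is $V\in C^s(\Tt^d)$ for which $\Ee(\epsi)=O(\epsi^{\gamma'})$ fails for every $\gamma'>\frac{1-\kappa}{p+\kappa}$. In particular, some $V\in C^{2d-2}$ has no algebraic rate.
\end{enumerate}
\end{theorem}

Thus, for $d\geq2$, there is no rate at all for the H\"older-differentiable potentials considered in \cite{GMT}. For finite $s>2d-2$, the best exponent lies between $\gamma_s$ and $\min\{\gamma,\frac{1-\kappa}{p+\kappa}\}$. We do not determine it exactly.

The number $2d-2$ is known from Aubry--Mather theory. It is the threshold for the total disconnectedness of the Mather quotient of a mechanical Lagrangian, by Mather's examples \cite{Ma} and the Sard-type theorems in \cite{So} and \cite{FFR}. Our counterexamples, like Mather's, rest on Whitney's construction \cite{Wh}.

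The proof of Theorem \ref{T2} has three parts. In Section \ref{limit}, we show that the selection criterion is linearly stable. Isoperimetry plays a similar role in semi-discrete optimal transport \cite{KMT}. In Section \ref{prelim}, we bound the flux through the level sets of $u^\epsi$ and deduce sharp bounds for averages of $|Du^\epsi|$. The test functions there are those of Boccardo and Gallou\"et \cite{BG}. In Section \ref{vac}, we prove a quantitative Sard-type estimate by Yomdin's method of polynomial approximation \cite{YC}.

\section{The limit problem}\label{limit}

\subsection{Normalization}
After subtracting $g(0)$ from $g$ and $V$, we have $g(0)=0$. Let $h=g^{-1}$ on $[0,\infty)$ and $h=0$ on $(-\infty,0]$. For $z>0$, the functions $h(z)$ and $h'(z)$ are comparable to $z^{1/\alpha}$ and $z^{1/\alpha-1}$. The weak form of the first equation in \eqref{DP} is equivalent to
\begin{equation}\label{mh}
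m^\epsi=h\big(\epsi u^\epsi+\tfrac12|Du^\epsi|^2+V\big)\quad\text{a.e.}
\end{equation}
If $(u,m,\bar H)$ solves Problem \ref{P2}, testing the second equation with $u$ gives $m|Du|^2=0$. Hence $m=h(V-\bar H)$, and $\bar H$ is determined by $\int m=1$. Here and below, integrals without a domain are over $\Tt^d$. We replace $V$ by $V-\bar H$ and $u^\epsi$ by $u^\epsi+\bar H/\epsi$. From now on, therefore,
\[
\bar H=0,\qquad m=h(V),\qquad \int m=1,\qquad a:=\sqrt{2V^-}.
\]
The value functions of Problem \ref{P2} are exactly the elements of
\[
\Ss=\{v\in W^{1,\infty}(\Tt^d):\ |Dv|\leq a\text{ a.e.}\}.
\]
Minimizing \eqref{crit} amounts to maximizing $J(v)=\int(1-m)v$ over $\Ss$. A maximizer exists by the Arzel\`a--Ascoli theorem.

\subsection{Stability of the selection criterion}
The set $K=\{m\geq\frac12\}$ is compact and has positive measure. Cover it by balls $B_1,\dots,B_N\subset\{V>0\}$ with centers $y_i\in K$. Every $v\in\Ss$ is constant on each $B_i$. The set $\Ss$ is closed under maxima, minima, and uniform limits, so
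\[
\varrho_i(x)=\sup\{v(x)-v(y_i):v\in\Ss\}
\]
is a nonnegative element of $\Ss$. For $v\in\Ss$ and a nonempty $I\subset\{1,\dots,N\}$, let
\[
v_I=\min_{i\in I}\big(v(y_i)+\varrho_i\big),\qquad v^*=v_{\{1,\dots,N\}}.
\]
Then $v_I\in\Ss$, $v_I\geq v$, and $v_I=v$ on $B_i$ for $i\in I$. Since $v^*=v$ on $K$ and $1-m>\frac12$ outside $K$, every maximizer satisfies $\bar u=\bar u^*$. In particular, it attains its minimum on $K$.

\begin{proposition}\label{stab}
Let $\bar u$ maximize $J$, let $v\in\Ss$ satisfy $v=v^*$, and let $E\geq0$. Suppose that for every partition $\{1,\dots,N\}=I\cup I'$ into nonempty sets there is a measurable set $U$ with
\begin{equation}\label{U}
\{v_{I'}-v_I>E\}\subset U\subset\{v_{I'}-v_I>0\},\qquad\int_U(1-m)\leq E .
\end{equation}
Then $\osc(v-\bar u)\leq CE$.
\end{proposition}

\begin{proof}
Let $e_i=v(y_i)-\bar u(y_i)$. Since $\min e_i\leq v-\bar u\leq\max e_i$, it is enough to bound the gaps between consecutive values of the $e_i$. Consider a gap of size $t>2E$. After adding a constant to $\bar u$, we have a partition with $e_i\leq0$ on $I$ and $e_i\geq t$ on $I'$. Put
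\[
f=\bar u_{I'}-\bar u_I,\qquad F=v_{I'}-v_I,\qquad\text{so that}\quad F\geq f+t .
\]
On $B_i$, we have $f\geq0$ if $i\in I$, while $F\leq0$ and $f\leq-t$ if $i\in I'$.

For $\sigma>0$, the function
$\min\{\bar u_I-\sigma,\bar u_{I'}\}=\bar u-\min\{(f+\sigma)^+,\sigma\}$
belongs to $\Ss$. Comparing its value of $J$ with $J(\bar u)$, dividing by $\sigma$, and letting $\sigma\to0$, we get
\[
\int_{\{f\geq0\}}(1-m)\geq0 .
\]
By \eqref{U}, $U$ contains $\{f\geq-t/2\}$, and $U\setminus\{f\geq0\}$ meets none of the $B_i$. Hence $1-m>\frac12$ on the latter set, and
\[
\tfrac12\big|\{-t/2<f<0\}\big|\leq\int_U(1-m)\leq E .
\]
The function $\phi=\min\{(f+t/2)^+,t/2\}$ equals $t/2$ on one of the balls and $0$ on another. Poincar\'e's inequality gives
$t\leq C\int|D\phi|\leq C|\{-t/2<f<0\}|\leq CE$.
\end{proof}

As a by-product, we recover the uniqueness result of \cite{Ter} for our model.

\begin{corollary}\label{unique}
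The maximizer of $J$ is unique up to an additive constant.
\end{corollary}

\begin{proof}
Let $v$ be another maximizer and $F=v_{I'}-v_I$. The competitors $\min\{v_I+\sigma,v_{I'}\}=v+\min\{F^+,\sigma\}$ show that $\int_{\{F>0\}}(1-m)\leq0$. Thus \eqref{U} holds with $E=0$.
\end{proof}

\section{Preliminary estimates}\label{prelim}

In this section, $V$ is only continuous. From now on, we abbreviate $u^\epsi$ to $u$, but we keep the notation $m^\epsi$. Because $m^\epsi Du\in L^{q/(q-1)}$, we have
\begin{equation}\label{weak}
\int m^\epsi Du\cdot D\varphi=\epsi\int(1-m^\epsi)\varphi\qquad\text{for all }\varphi\in W^{1,q}(\Tt^d).
\end{equation}
In particular, $\int m^\epsi=1$. We also note that
\begin{equation}\label{leg}
z\,(Z-g(z))\leq Z^+h(Z)\leq C(Z^+)^{1+1/\alpha}\qquad\text{for }z\geq0,\ Z\in\Rr .
\end{equation}

\begin{lemma}\label{basic}
For every bounded, integrable Borel function $\zeta\geq0$ on $\Rr$,
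\begin{equation}\label{flux}
\int m^\epsi|Du|^2\zeta(u)\leq\epsi\int_\Rr\zeta\,dt .
\end{equation}
If $v$ is Lipschitz and $w=(v-u)^+$, then
\begin{align}
\epsi\int(1-m^\epsi)w&\leq\frac12\int_{\{w>0\}}m^\epsi\big(|Dv|^2-|Du|^2\big),\label{cmp1}\\
\epsi\int w&\leq C\int_{\{w>0\}}\Big[\big(\epsi v+\tfrac12|Dv|^2+V\big)^+\Big]^{1+1/\alpha},\label{cmp2}
\end{align}
where $C$ depends only on $g$. Moreover, $-\max V\leq\epsi u\leq g(1)-\min V$.
\end{lemma}

\begin{proof}
For \eqref{flux}, take $\varphi=\int_{-\infty}^u\zeta\,dt$ in \eqref{weak} and use $m^\epsi\varphi\geq0$. For \eqref{cmp1}, take $\varphi=w$ and use $Du\cdot(Dv-Du)\leq\frac12(|Dv|^2-|Du|^2)$. Adding $\epsi\int m^\epsi w$ to \eqref{cmp1} and using the first equation in \eqref{DP}, we obtain
\[
\epsi\int w\leq\int_{\{w>0\}}m^\epsi\big(\epsi v+\tfrac12|Dv|^2+V-g(m^\epsi)\big).
\]
Now \eqref{cmp2} follows from \eqref{leg}. The choice $v=-\max V/\epsi$ gives the lower bound for $\epsi u$. Finally, let $\epsi k=g(1)-\min V$. Then $m^\epsi>1$ on $\{u>k\}$, and \eqref{weak} with $\varphi=(u-k)^+$ shows that this set is null.
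\end{proof}

Inequality \eqref{flux} says that the flux through each level set of $u$ is at most $\epsi$. We now turn it into a bound for the gradient. It is important that the right-hand side below does not depend on $A$.

\begin{proposition}\label{ball}
Let $B$ be a ball of radius $r\leq\frac14$. Let $A\geq0$ satisfy $\frac12A^2\geq-(V+\epsi u)$ a.e.\ in $B$. Then
\[
\fint_B(|Du|-A)^+\leq C\,(\epsi r^{1-d})^{1/p},
\]
where $C$ depends only on $d$ and $g$.
\end{proposition}

\begin{proof}
Let $b=(|Du|-A)^+$, $\bar b=\fint_Bb$, and $\tau^p=\epsi r^{1-d}$. We may assume that $\bar b>0$. On $B\cap\{b>0\}$, \eqref{mh} gives $g(m^\epsi)\geq\frac12(|Du|^2-A^2)\geq\frac12b^2$. Hence
\[
m^\epsi|Du|^2\geq c\,b^{2/\alpha}(A+b)^2\geq c\,b^p(A+b).
\]
Let $u_B$ be the mean of $u$ on $B$, and put $M=r(A+\bar b)$ and $W=1+|u-u_B|/M$. Since $p>1$, we can apply \eqref{flux} with $\zeta(t)=(1+|t-u_B|/M)^{-p}$. This gives
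\begin{equation}\label{wt}
\fint_Bb^p(A+b)W^{-p}\leq C\tau^p(A+\bar b).
\end{equation}
The potential estimate $|u(x)-u_B|\leq C\int_B|Du(y)|\,|x-y|^{1-d}dy$ and the bound $|Du|\leq A+b$ imply
\[
W\leq C+f,\qquad f(x)=\frac CM\int_B\frac{b(y)}{|x-y|^{d-1}}\,dy,\qquad\fint_Bf\leq\frac{C\bar b}{A+\bar b}.
\]
Suppose first that $\fint_Bb\,\chi_{\{f\leq1\}}\geq\bar b/2$. On $\{f\leq1\}$, $W$ is bounded. So \eqref{wt} and Jensen's inequality for $z\mapsto z^p(A+z)$ give $\bar b^p(A+\bar b)\leq C\tau^p(A+\bar b)$.

Otherwise, $\fint_Bb\,\chi_{\{f>1\}}\geq\bar b/2$. On $\{f>1\}$, we have $W\leq Cf$. By H\"older's inequality and \eqref{wt},
\[
(\bar b/2)^{p+1}\leq\fint_Bb^{p+1}W^{-p}\,\Big(\fint_BW\chi_{\{f>1\}}\Big)^p
\leq C\tau^p\frac{\bar b^p}{(A+\bar b)^{p-1}}\leq C\tau^p\,\bar b .
\]
In both cases, $\bar b\leq C\tau$.
\end{proof}

Next, we use the De Giorgi estimate in the following form; see \cite[Chapter 7]{Gi}. Suppose that $w\in W^{1,q}(\{|y|<2\})$ solves $-\div F=f$, where
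\begin{equation}\label{struct}
F\cdot Dw\geq c|Dw|^q-C,\qquad|F|+|f|\leq C(1+|Dw|^{q-1}).
\end{equation}
Then $w$ is continuous and $\sup_{|y|<1}|w|\leq C'(1+\|w\|_{L^1})$, where $C'$ depends only on $d,q,c,C$. H\"older estimates for weak solutions of first-order MFGs were obtained in \cite{AGDU}.

\begin{proposition}\label{lip}
The function $u$ is continuous. If $r\leq\frac18$ and $r^{d-1}\geq\epsi$, then $\osc_Bu\leq Cr$ for every ball $B$ of radius $r$.
\end{proposition}

\begin{proof}
Since $\epsi u+V$ is bounded, \eqref{mh} shows that $u$, $F=m^\epsi Du$, and $f=\epsi(1-m^\epsi)$ satisfy \eqref{struct}. Let $x$ be the center of $B$ and $2B$ the doubled ball. The function $w(y)=(u(x+ry)-u_{2B})/r$ satisfies an equation of the same type, with the same constants. By Poincar\'e's inequality and Proposition \ref{ball}, $\|w\|_{L^1}\leq C\fint_{2B}|Du|\leq C$.
\end{proof}

In particular, $\osc u\leq C$, and $u$ is uniformly Lipschitz if $d=1$. Moreover,
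\begin{equation}\label{minu}
\min u\leq0 ,
\end{equation}
for otherwise $\int m^\epsi\geq\int h(V+\epsi\min u)>1$. We define $\delta=\sqrt{-\epsi\min u}$. Then $\delta\leq C$ and
\begin{equation}\label{delta}
-\delta^2\leq\epsi u\leq-\delta^2+C_0\epsi .
\end{equation}

\begin{proposition}\label{balance}
If $\delta^2\geq4C_0\epsi$, then $\delta^2\leq C\int_{\{|Du|>\delta\}}m^\epsi$. In all cases, $\delta\leq C\epsi^{1/4}$.
\end{proposition}

\begin{proof}
If $\delta^2\geq4C_0\epsi$, then \eqref{mh} and \eqref{delta} give $m^\epsi\leq h(V-\delta^2/4)$ on $\{|Du|\leq\delta\}$. Since $m^\epsi$ and $h(V)$ have the same integral,
\[
\int_{\{|Du|>\delta\}}m^\epsi\geq\int\big(h(V)-h(V-\delta^2/4)\big)\geq c\,\delta^2|K| .
\]
By \eqref{flux}, the left-hand side is at most $\delta^{-2}\epsi\osc u$. This gives the last assertion.
\end{proof}

\section{Estimates near the vacuum}\label{vac}

In this section and the next, we assume that one of the following holds:
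\begin{itemize}
\item $d\geq2$ and $V\in C^s$ with $s>2d-2$;
\item $d\geq2$ and $V$ is real analytic, in which case we set $s=\infty$;
\item $d=1$, in which case we also set $s=\infty$.
\end{itemize}
Thus $0\leq\kappa<1$, and $V\in C^2$ when $d\geq2$. We write
\[
a_\rho(x)=\max_{|y-x|\leq\rho}a(y),\qquad
\Ss_\lambda=\{v\in W^{1,\infty}(\Tt^d):|Dv|\leq(a-\lambda)^+\text{ a.e.}\}\subset\Ss .
\]
Our aim is to correct an approximate subsolution into an element of $\Ss_\lambda$. We need the following known result; see \cite[Chapter 4]{YC} for the semialgebraic case and \cite{Te,Ku} for the subanalytic one.

\begin{lemma}\label{tame}
Let $Y\subset\Rr^k\times[0,1]^d$ be semialgebraic, or compact and subanalytic. There is $C$ such that every fiber $Y_t=\{x:(t,x)\in Y\}$ has at most $C$ connected components, and any two points of one component are joined in $Y_t$ by a path of length at most $C$.
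\end{lemma}

\begin{proposition}\label{sard}
Let $0<\lambda\leq1$ and $0\leq\rho\leq\lambda^{1+2/s}$, with $\rho=0$ if $d=1$. Let $v$ be Lipschitz on $\Tt^d$ with $|Dv|\leq a_\rho+\lambda$ a.e. Then the following hold, with constants independent of $\lambda$, $\rho$, and $v$.
\begin{enumerate}
\item If $w$ is continuous and $\|w-v\|_{L^\infty}\leq L\rho$, then $|w(\{a\leq\mu\})|\leq C_L\,\mu^{1-\kappa}$ for all $\mu\geq\lambda$.
\item There is $\tilde v\in\Ss_\lambda$ with $\|v-\tilde v\|_{L^\infty}\leq C\lambda^{1-\kappa}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d=1$. Then $|v(\{a\leq\mu\})|\leq\int_{\{a\leq\mu\}}|v'|\leq2\mu$, which is (1). The function $\xi=\operatorname{sgn}(v')(|v'|-2\lambda)^+$ satisfies $|\xi|\leq(a-\lambda)^+$ and $|\xi-v'|\leq2\lambda$. Multiply $\xi^+$ or $\xi^-$ by a factor in $[0,1]$ to make the mean of $\xi$ vanish. This changes $\xi$ by at most $2\lambda$ in $L^1$, and a primitive gives (2).

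Now let $d\geq2$. The Lipschitz constant of $v$ is bounded. Since $a_\rho$ is continuous, the variation of $v$ along any rectifiable path is at most the integral of $a_\rho+\lambda$ along it. Put $\Omega_\mu=\{a_\rho\leq\mu\}$.

\smallskip
\emph{Step 1. If $\lambda\leq\mu\leq1$ and $r=\mu^{2/s}$, then $v(\Omega_\mu)$ is covered by $Cr^{-d}$ intervals of length $C\mu r$.}

Let $s<\infty$. Cover $\Tt^d$ by $Cr^{-d}$ closed cubes of side $r$. For each cube $Q$, a Taylor polynomial $P$ of degree at most $s$ satisfies $|V-P|\leq C_1r^s=C_1\mu^2$ within distance $r$ of $Q$. Since $\rho\leq r$, the set
\[
Y_Q=\{x\in Q:\ P(y)\geq-(C_1+1)\mu^2\text{ whenever }|y-x|\leq\rho\}
\]
satisfies $\Omega_\mu\cap Q\subset Y_Q\subset\Omega_{C\mu}$. Rescale $Q$ to the unit cube. By the Tarski--Seidenberg theorem, $Y_Q$ becomes a fiber of a semialgebraic family that depends only on $d$ and $s$. By Lemma \ref{tame}, $Y_Q$ has at most $C$ components, and $v$ oscillates by at most $C\mu r$ on each.

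If $V$ is analytic, then $r=1$. We apply Lemma \ref{tame} directly to the sets $\Omega_\mu\cap[0,1]^d$, which form a compact subanalytic family with parameters $(\rho,\mu)\in[0,1]^2$.

\smallskip
\emph{Step 2. Let $0<\theta\leq1$ and $\mu=\lambda/\theta\leq1$. Then every point of
\[
X_\theta=\{(a-\lambda)^+\leq(1-\theta)(a_\rho+\lambda)\}
\]
lies within distance $5\rho/\theta$ of $\Omega_{C\mu}$.}

Let $x\in X_\theta$ and $A=a_\rho(x)$, so that $\theta A\leq A-a(x)+2\lambda$. Fix a large constant $C_2\geq4$. If $A\leq C_2\mu$, there is nothing to prove. Otherwise, $A-a(x)\geq\theta A/2$. Choose $y$ with $|y-x|\leq\rho$ and $a(y)=A$. Then
\[
\rho|DV(x)|+C\rho^2\geq V(x)-V(y)\geq\tfrac12\big(A^2-a(x)^2\big)\geq\tfrac14\theta A^2 .
\]
Because $\theta A^2\geq C_2^2\rho^2$, we get $\rho|DV(x)|\geq\theta A^2/8$ if $C_2$ is large. Let $x'=x+\frac{5\rho}\theta\frac{DV(x)}{|DV(x)|}$. For $|z|\leq\rho$, Taylor's formula and $V(x)\geq-A^2/2$ give
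\[
V(x'+z)\geq V(x)+\frac{4\rho}\theta|DV(x)|-C\frac{\rho^2}{\theta^2}\geq-C\mu^2 .
\]
Hence $x'\in\Omega_{C\mu}$.

\smallskip
\emph{Step 3. Proof of (1).}
We have $\{a\leq\mu\}\subset\Omega_{2\mu}\cup X_{1/2}$. By Steps 1 and 2, and since $\rho\leq\mu r$,
\begin{equation}\label{cover}
v(\{a\leq\mu\})\text{ is covered by }Cr^{-d}\text{ intervals of length }C\mu r,\qquad r=\mu^{2/s}.
\end{equation}
The same holds for $w$, and $\mu r^{1-d}=\mu^{1-\kappa}$. Here and below, values of $\mu$ that are bounded away from zero cause no difficulty, since $\osc v\leq C$.

\smallskip
\emph{Step 4. Proof of (2).}
For $t$ in the range of $v$, let
\[
\xi(t)=\min\Big\{\frac{(a(x)-\lambda)^+}{a_\rho(x)+\lambda}:\ v(x)=t\Big\}\in[0,1].
\]
This function is lower semicontinuous. Define $\tilde v(x)=\min v+\int_{\min v}^{v(x)}\xi\,dt$. By the chain rule, $\tilde v\in\Ss_\lambda$. Moreover,
\begin{equation}\label{layer}
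\|v-\tilde v\|_{L^\infty}\leq\int_{\min v}^{\max v}(1-\xi)\,dt\leq\int_0^1|v(X_\theta)|\,d\theta .
\end{equation}
With $\mu=\lambda/\theta\leq1$, we have $\rho/\theta\leq\mu^{1+2/s}$. So Steps 1 and 2 give $|v(X_\theta)|\leq C(\lambda/\theta)^{1-\kappa}$, and this bound is trivial for $\theta<\lambda$. If $\kappa>0$, (2) follows by integration.

It remains to treat analytic $V$. By the \L ojasiewicz inequality \cite{Lo} and compactness, there is $\sigma\in(0,\frac12]$ such that $|DV|\geq c|V|^{1-\sigma/2}$ wherever $|V|$ is small. Let $\mu=\lambda/\theta$ be small, let $x\in X_\theta$, and let $x'\in\Omega_{C\mu}$ be given by Step 2. The segment from $x$ to $x'$ has length at most $5\mu$, and $a_\rho\leq C\sqrt\mu$ on it. Thus $|v(x)-v(x')|\leq C\mu^{3/2}$.

If $a(x')>0$, follow the gradient flow of $V$ from $x'$. It reaches $\{V=0\}$, possibly in infinite time, after a length at most $C\mu^\sigma$. Along this path,
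\[
a\leq C\mu,\qquad a_\rho\leq a+\rho\frac{|DV|}a+C\rho ,
\]
and the arclength integral of $|DV|/a$ equals $a(x')$. Therefore $v(x)$ lies within $C(\lambda+\mu^{1+\sigma})$ of $v(\{a=0\})$. By \eqref{cover}, the latter set is covered by $C$ intervals of length $C\lambda$. We conclude that
\[
|v(X_\theta)|\leq C\lambda+C\min\{1,(\lambda/\theta)^{1+\sigma}\},
\]
and \eqref{layer} gives $\|v-\tilde v\|_{L^\infty}\leq C\lambda$.
\end{proof}

\section{Convergence and selection}\label{conv}

We now prove Theorem \ref{T2}. Set
\[
\lambda=\max\{\delta,\ \epsi^{1/(\nu+\kappa)}\},\qquad E=\lambda^{1-\kappa}+\epsi^{1/\alpha}.
\]
By Proposition \ref{balance}, $\lambda\to0$ as $\epsi\to0$. Also $\lambda^3\geq\epsi$, so that $C_0\epsi\leq\lambda^2/4$ for small $\epsi$. Together with \eqref{mh} and \eqref{delta}, this yields
\begin{equation}\label{speed}
|Du|^2\geq a^2-\lambda^2/2\qquad\text{a.e.\ on }\{m^\epsi>0\}.
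\end{equation}

\subsection{Distance to the set of solutions}

\begin{proposition}\label{near}
There is $v\in\Ss$ with $\|u-v\|_{L^\infty}\leq C\lambda^{1-\kappa}$. Moreover,
\begin{equation}\label{image}
|u(\{a\leq\mu\})|\leq C\mu^{1-\kappa}\qquad\text{for all }\mu\geq\lambda .
\end{equation}
\end{proposition}

\begin{proof}
Let $d\geq2$ and $\rho=\lambda^{1+2/s}$. Since $\nu\geq p+d-1$,
\[
\epsi\rho^{1-d}\leq\lambda^{\nu+\kappa}\lambda^{-(d-1)-\kappa}\leq\lambda^p\leq1 .
\]
Let $u_\rho(x)$ be the mean of $u$ over the ball of radius $\rho$ centered at $x$. Proposition \ref{lip} gives $\|u-u_\rho\|_{L^\infty}\leq C\rho$. Proposition \ref{ball} with $A=a_\rho(x)+\sqrt2\,\delta$ gives $|Du_\rho|\leq a_\rho+C\lambda$. If $d=1$, letting $r\to0$ in Proposition \ref{ball} gives $|u'|\leq a+C\lambda$, and we take $\rho=0$ and $u_\rho=u$. In both cases, we conclude by Proposition \ref{sard}, applied to $u_\rho$ with $C\lambda$ in place of $\lambda$.
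\end{proof}

\begin{proposition}\label{mass}
We have $\lambda\leq C\epsi^{1/(\nu+\kappa)}$ and $\|m^\epsi-m\|_{L^1}\leq CE$.
\end{proposition}

\begin{proof}
For the first bound, we may assume that $\lambda=\delta$. Then $\delta^2\geq4C_0\epsi$ and $u\leq0$, so $|Du|\geq a$ on $\{m^\epsi>0\}$. Apply \eqref{flux} with $\zeta$ the characteristic function of $u(\{a\leq2\mu\})$. By \eqref{image},
\[
\int_{\{\mu<|Du|\leq2\mu\}}m^\epsi\leq\frac\epsi{\mu^2}\,|u(\{a\leq2\mu\})|\leq C\epsi\mu^{-1-\kappa}\qquad\text{for }\mu\geq\delta .
\]
Summing over $\mu=2^j\delta$ and using Proposition \ref{balance}, we get $\delta^2\leq C\epsi\delta^{-1-\kappa}$. Hence $\delta\leq C\epsi^{1/(3+\kappa)}\leq C\epsi^{1/(\nu+\kappa)}$.

For the second bound, we write $\|m^\epsi-m\|_{L^1}=2\int(m^\epsi-m)^+$ and split the torus into three sets. Where $|Du|^2\leq\epsi$, we have
\[
m^\epsi-m\leq h(V+C\epsi)-h(V)\leq C(\epsi+\epsi^{1/\alpha}).
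\]
On $\{|Du|^2>\epsi,\ a\leq\lambda\}$, \eqref{flux} bounds the integral of $m^\epsi$ by $|u(\{a\leq\lambda\})|\leq C\lambda^{1-\kappa}$. On $\{a>\lambda\}$, \eqref{speed} and \eqref{flux} bound it by $C\epsi/\lambda^2\leq C\lambda$.
\end{proof}

In particular, $E\leq C\epsi^{\gamma_s}$, where $\gamma_\infty=\gamma$.

\subsection{Selection}
The next lemma supplies the sets required in Proposition \ref{stab}.

\begin{lemma}\label{sub}
Let $\epsi$ be small and $\tilde v\in\Ss_\lambda$.
\begin{enumerate}
\item For every $t\in\Rr$, $\int_{\{\tilde v-u>t\}}(1-m^\epsi)\leq0$.
\item If $\tilde v\leq u$ on $K$, then $\tilde v\leq u$ on $\Tt^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{speed}, $|D\tilde v|\leq|Du|$ a.e.\ on $\{m^\epsi>0\}$. Hence $m^\epsi Du\cdot D(\tilde v-u)\leq0$. To obtain (1), take $\varphi=\min\{(\tilde v-u-t)^+/\sigma,1\}$ in \eqref{weak} and let $\sigma\to0$.

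For (2), let $w=(\tilde v-u)^+$. Then $w\leq C$, because $w$ vanishes on $K$ and both functions have bounded oscillation. By \eqref{cmp1},
\[
\int_{\{w>0\}}\Big[\epsi(1-m^\epsi)w+\tfrac12m^\epsi\big(|Du|^2-|D\tilde v|^2\big)\Big]\leq0 .
\]
The integrand is positive where $m^\epsi\leq\frac34$. Where $m^\epsi>\frac34$ and $w>0$, we have $V<g(\frac12)$, so
\[
\tfrac12\big(|Du|^2-|D\tilde v|^2\big)\geq g(m^\epsi)-\epsi u-V^+\geq g(\tfrac34)-g(\tfrac12)-C\epsi .
\]
For small $\epsi$, the integrand is therefore positive there as well. Thus $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} and of parts (1) and (2) of Theorem \ref{T1}]
By Proposition \ref{sard} with $\rho=0$, every element of $\Ss$ is within $CE$ of an element of $\Ss_\lambda$. Let $v$ be given by Proposition \ref{near}, and let $\tilde v\in\Ss_\lambda$ be within $CE$ of $v^*$. Since $v^*=v$ on $K$, we have $\tilde v-CE\leq u$ on $K$. By Lemma \ref{sub}, this holds everywhere. Hence
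\[
v^*-CE\leq u\leq v+CE\leq v^*+CE .
\]
Replacing $v$ by $v^*$, we may assume that $v=v^*$ and $\|u-v\|_{L^\infty}\leq CE$.

Fix a partition $I\cup I'$ and put $F=v_{I'}-v_I$, so that $v_{I'}-v=F^+$. Now choose $\tilde v\in\Ss_\lambda$ within $CE$ of $v_{I'}$. Then $|\tilde v-u-F^+|\leq C_3E$ for some constant $C_3$. The set $U=\{\tilde v-u>C_3E\}$ satisfies $\{F>2C_3E\}\subset U\subset\{F>0\}$. By Lemma \ref{sub} and Proposition \ref{mass},
\[
\int_U(1-m)\leq\int_U(1-m^\epsi)+\|m^\epsi-m\|_{L^1}\leq CE .
\]
Proposition \ref{stab} gives $\osc(v-\bar u)\leq CE$. Therefore $\Ee(\epsi)\leq CE$.

The second and third terms in \eqref{main} are bounded by Proposition \ref{mass} and \eqref{delta}. For the last term, take $\varphi=u-\bar u$ in \eqref{weak} and use $\frac12|D\bar u|^2+V\leq g(m)$ to get
\[
\int m^\epsi\big(g(m^\epsi)-g(m)-\epsi u\big)\leq\epsi\int(1-m^\epsi)(u-\bar u).
\]
On the other hand, $m(g(m^\epsi)-g(m)-\epsi u)\geq0$, because $g(m^\epsi)\geq V+\epsi u$ and $g(m)=V$ on $\{m>0\}$. Subtracting, we obtain
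\[
\int(g(m^\epsi)-g(m))(m^\epsi-m)\leq\epsi\int(1-m^\epsi)\langle u-\bar u\rangle+\epsi\int(m^\epsi-m)\langle u\rangle\leq C\epsi E .
\]
This proves Theorem \ref{T2}. Letting $s\to\infty$ gives part (1) of Theorem \ref{T1}, and part (2) is contained in Theorem \ref{T2}.
\end{proof}

\section{Explicit examples}\label{ex}

Part (3) of Theorem \ref{T1} follows from the three propositions of this section. All potentials are smooth and satisfy $\int h(V)=1$. We write $\Ee=\Ee(\epsi)$, and we use repeatedly that
\begin{equation}\label{err}
\osc(u-\bar u)\leq2\Ee,\qquad\text{so that}\quad u\leq\min u+2\Ee\ \text{ on }\{\bar u=\min\bar u\}.
\end{equation}
By Theorem \ref{T2}, both $\Ee$ and $\|m^\epsi-m\|_{L^1}$ tend to zero.

\subsection{A thin channel}
Let $d\geq2$, write $x=(x_1,x')\in[-\frac12,\frac12]^d$, and let
\[
V(x)=F(x_1)\sum_{j=2}^d\sin^2(\pi x_j).
\]
Here $F$ is an even trigonometric polynomial with $\int h(V)=1$ and
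\[
F<0\ \text{ on }[\tfrac3{16},\tfrac5{16}],\qquad F(\tfrac12)>0,\qquad(d-1)F<g(\tfrac12)\ \text{ on }[\tfrac3{16},\tfrac12].
\]
To find it, approximate a continuous function with these properties and multiply by a constant close to $1$.

\begin{proposition}
For this potential, $\Ee\geq c\,\epsi^{\alpha/(d\alpha+2)}$.
\end{proposition}

\begin{proof}
Each point of $\{V\geq0\}$ is joined to the axis $\{x'=0\}$ by a segment in that set, and $V=0$ on the axis. So $\bar u$ is constant on $\{V\geq0\}$. This constant is $\min\bar u$, because the set contains $K$.

Let $\psi(x_1)$ be even, equal to $0$ on $[0,\frac3{16}]$, equal to $1$ on $[\frac5{16},\frac12]$, and affine in between. Put $t=4\Ee+\epsi$, $v=\min u+t\psi$, and $w=(v-u)^+$. Then $w\leq t$, and $m\leq\frac12$ on $\{w>0\}$. By \eqref{err}, $w\geq t/2$ on a fixed slab around $x_1=\frac12$. So the left-hand side of \eqref{cmp1} is at least
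\[
\epsi t\big(c-\|m^\epsi-m\|_{L^1}\big)\geq c\,\epsi t/2 .
\]
The integrand on the right of \eqref{cmp1} is nonpositive where $\psi'=0$. Elsewhere, $V\leq-c|x'|^2$, and $\epsi u\leq\epsi t\leq t^2$ on $\{w>0\}$ by \eqref{minu}. There, \eqref{leg} gives
\[
\tfrac12m^\epsi\big(|Dv|^2-|Du|^2\big)=m^\epsi\big(\tfrac12|Dv|^2+V+\epsi u-g(m^\epsi)\big)\leq C\big[(Ct^2-c|x'|^2)^+\big]^{1+1/\alpha}.
\]
Integrating, we get $\epsi t\leq Ct^{d+1+2/\alpha}$. Hence $t\geq c\,\epsi^{\alpha/(d\alpha+2)}$.
\end{proof}

In the remaining examples, $d$ is arbitrary and $V$ is an even function of $x=x_1$ alone. By uniqueness, so are $u$, $m^\epsi$, and $\bar u$, and they solve the one-dimensional problems. The flux $j=m^\epsi u'$ is odd and periodic, so for $0\leq x\leq\frac12$,
\begin{equation}\label{j}
j(x)=\epsi\int_0^x(m^\epsi-1)=\epsi\int_x^{1/2}(1-m^\epsi).
\end{equation}

\subsection{A plateau}
Let $V=V_0(\frac1{64}-x^2)$ on $[0,\frac18]$, $V<0$ on $(\frac18,\frac14)$, and $V=0$ on $[\frac14,\frac12]$. The constant $V_0>0$ is fixed by $\int h(V)=1$.

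\begin{proposition}\label{plateau}
For this potential, $\Ee\geq c\max\{\epsi^{1/3},\epsi^{\alpha/(\alpha+2)}\}$, and $u^\epsi\to-\infty$ uniformly.
\end{proposition}

\begin{proof}
Let $I=[\frac14,\frac38]$. By \eqref{j}, $j\geq\epsi/16$ on $I$ for small $\epsi$. So $m^\epsi$ and $u'$ are positive on $I$. Since $\bar u$ is constant there, $\int_Iu'\leq2\Ee$. The Cauchy--Schwarz inequality gives
\[
c\,\epsi\leq\Big(\int_I\sqrt j\Big)^2\leq2\Ee\int_Im^\epsi .
\]
Conservation of mass and \eqref{delta} give
\[
\int_Im^\epsi\leq\int_{\{V>0\}}(m-m^\epsi)\leq\int\big(h(V)-h(V-\delta^2)\big)\leq C\delta^2 .
\]
The last inequality holds because $V'(\frac18)\neq0$ and $h'$ is integrable near $0$, so that $\int_{\{V>\tau\}}h'(V-\tau)$ is bounded for small $\tau\geq0$. Thus $\epsi\leq C\Ee\delta^2$. Since $\Ee\to0$, it follows that $\delta^2/\epsi\to\infty$. By \eqref{delta}, $u\to-\infty$ and $\epsi u\leq-\delta^2/2$.

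Consequently, $(u')^2\geq2g(m^\epsi)+\delta^2$ on $I$. This gives $\delta\leq C\Ee$, and so $\epsi\leq C\Ee^3$. It also gives $\epsi/16\leq m^\epsi u'\leq C(u')^p$ on $I$, and so $\Ee\geq c\,\epsi^{1/p}$.
\end{proof}

\begin{remark}
For positive classical solutions, the refined asymptotics in \cite{GMT} give the convergence of $u^\epsi+\bar H/\epsi$ without subtracting the mean. Proposition \ref{plateau} shows that this fails in general when $m$ vanishes.
\end{remark}

\subsection{Two wells with flat edges}
Let $V>0$ on the wells $W_1=[0,\frac18)$ and $W_2=(\frac38,\frac12]$. On $(\frac18,\frac38)$, let $V$ be negative and symmetric about $\frac14$. In each well, near its open end, let $V=e^{-1/z}$, where $z$ is the distance to that end. Finally, let
\[
\int_{W_1}m=x_*:=\frac5{16},\qquad\int_{W_2}m=\frac3{16}.
\]

\begin{proposition}
If $\alpha>2$, then for this potential $\Ee\geq c\,\epsi^{1/\alpha}|\log\epsi|^{-2}$.
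\end{proposition}

\begin{proof}
For even $v$, we have $J(v)=2\int_0^{1/2}\Theta v'$ with $\Theta(x)=\int_0^x(m-1)$. On $(\frac18,\frac38)$, $\Theta=x_*-x$. Hence $\bar u'=a\operatorname{sgn}(x_*-x)$ on $[0,\frac12]$, and $L=\bar u(\frac12)-\bar u(0)>0$. For small $\epsi$, it follows that $u\geq L/3$ on $W_2$ or $u\leq-L/3$ on $W_1$.

Put $\tau=\epsi L/6$. In each well, the set $\{\tau/2\leq V\leq\tau\}$ has measure at least $c|\log\epsi|^{-2}$. We claim that
\begin{equation}\label{shift}
\int_0^{x_*}(m^\epsi-m)\leq-\mu,\qquad\mu=c\,\epsi^{1/\alpha}|\log\epsi|^{-2}.
\end{equation}
In the first case, $m^\epsi\geq h(V+2\tau)$ on $W_2$, and $m=0$ on $(x_*,\frac38)$. So $\int_{x_*}^{1/2}(m^\epsi-m)\geq\mu$, which is equivalent to \eqref{shift}.

In the second case, the Lipschitz bound gives $u\leq-L/6$ on a fixed neighborhood of $\overline W_1$. On the rest of $[0,x_*]$, we have $V\leq-c$. So by \eqref{mh} and \eqref{delta}, $m^\epsi\leq h(V-\tau)$ at the points of $[0,x_*]$ where $(u')^2\leq2\tau$. At the other points, $m^\epsi\leq|j|/\sqrt{2\tau}\leq C\sqrt\epsi$. Therefore
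\[
\int_0^{x_*}(m^\epsi-m)\leq C\sqrt\epsi-\int_{W_1}\big(h(V)-h(V-\tau)\big),
\]
and \eqref{shift} follows because $\alpha>2$.

By \eqref{j} and \eqref{shift}, $j(x_*)\leq-\epsi\mu$. Since $j'\geq-\epsi$, we have $j<0$ on $(x_*-\mu,x_*)$. On this interval, $u'<0$ while $\bar u'=a\geq c$. Hence $2\Ee\geq c\mu$.
\end{proof}

\section{Rough potentials}\label{rough}

We now prove Theorem \ref{T3}. The idea is to connect a small pocket to the rest of the torus through a long, winding corridor on which $V=0$. The corridor costs nothing in the limit problem, but the discounted problem detects it only for very small $\epsi$. It follows an arc of the kind built by Whitney \cite{Wh} and by Besicovitch and Schoenberg \cite{BS}. We recall the construction in the first half of the next proof.

\begin{lemma}\label{whitney}
Let $d\geq2$. There are exponents $\beta\in(1,d)$, arbitrarily close to $d$, with the following property. For each open ball $B\subset\Rr^d$, there exist a ball $B'\subset B$, a Lipschitz function $\phi:\Rr^d\to[0,1]$ with $\phi=1$ on $B'$ and $\phi=0$ outside $B$, and nonnegative functions $b_r\in C_c^\infty(B)$, $0<r\leq1$, such that
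\begin{enumerate}
\item $\frac12|D\phi|^2\leq b_r+Cr^{2\beta-2}$;
\item $\|b_r\|_{C^s}\leq C_s(1+r^{2\beta-2-s})$ for every $s>0$;
\item $b_r$ vanishes on $B'$ and on a polygonal path from $B'$ to $\partial B$.
\end{enumerate}
The constants do not depend on $r$.
\end{lemma}

\begin{proof}
Let $Q=[-1,1]^d$ and $e=(1,0,\dots,0)$. For large $n$, put
\[
M=n^d,\qquad\ell=\frac1{4n},\qquad\beta=\frac{d\log n}{\log(4n)},
\]
so that $\ell^\beta=1/M$. Choose maps $T_jx=z_j+\ell x$, $1\leq j\leq M$, such that the cubes $Q_j=T_jQ$ are disjoint and lie in $\frac12Q$. Choose disjoint polygonal arcs $\Gamma_0,\dots,\Gamma_M$ as follows. The arc $\Gamma_0$ joins $-e$ to $T_1(-e)$, the arc $\Gamma_j$ joins $T_je$ to $T_{j+1}(-e)$ for $0<j<M$, and $\Gamma_M$ joins $T_Me$ to $e$. Apart from their endpoints, they lie in $\operatorname{int}Q\setminus\bigcup_jQ_j$.

Repeating this pattern in each $Q_j$ produces an arc $\Gamma=\bigcup_j\Gamma_j\cup\bigcup_jT_j\Gamma$ and a continuous function $f:\Gamma\to[0,1]$ with
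\[
f=j/M\ \text{ on }\Gamma_j,\qquad f\circ T_j=(j-1+f)/M .
\]
The function $f$ is constant near each point of $\bigcup_j\Gamma_j$, and every other point of $\Gamma$ is interior to some $Q_j$. By compactness, there is $c>0$ such that two points of $\Gamma$ at distance less than $c$ lie in the same $Q_j$ or have the same value of $f$. Now let $f(x)\neq f(y)$, and let $i$ be the last generation in which $x$ and $y$ share a cube. By self-similarity, $|x-y|\geq c\,\ell^i$ and $|f(x)-f(y)|\leq M^{-i}$. Hence
\begin{equation}\label{hold}
|f(x)-f(y)|\leq C|x-y|^\beta .
\end{equation}

By scaling, we may assume that $B$ is centered at $0$ and has a large radius $R$. Let $B'$ be the ball of radius $\frac12$ centered at $\frac32e$, and let
\[
Z=\Gamma\cup\overline{B'}\cup[-Re,-e]\cup(\Rr^d\setminus B).
\]
This set is closed and connected. Extend $f$ by $1$ on $\overline{B'}$ and by $0$ on the last two pieces. Since $f$ is constant near $e$ and near $-e$, \eqref{hold} holds on $Z$.

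Take a Whitney decomposition of $\Rr^d\setminus Z$ into cubes of sides $\ell_i$, with its partition of unity $\psi_i$ and nearest points $x_i\in Z$; see \cite[Chapter VI]{St}. Let $\phi=f$ on $Z$ and $\phi=\sum_if(x_i)\psi_i$ elsewhere. By \eqref{hold}, $\phi\in C^1$, $D\phi=0$ on $Z$, and
\[
\tfrac12|D\phi|^2\leq C\operatorname{dist}(\cdot,Z)^{2\beta-2}\leq C_4\sum_i\ell_i^{2\beta-2}\psi_i .
\]
Define $b_r=C_4\sum_{\ell_i\geq r}\ell_i^{2\beta-2}\psi_i$. Then (1) is immediate. Property (2) follows from $\|\psi_i\|_{C^s}\leq C\ell_i^{-s}$ and the bounded overlap of the supports. The sum defining $b_r$ is finite, so $b_r$ vanishes on a neighborhood of the connected set $Z$. This gives (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $V_0\geq0$ be smooth, with $\int h(V_0)=1$, and equal to zero on a small ball. Inside this ball, take open balls $\hat B_k$, $k\geq1$, with disjoint closures and with centers on a line. For each $k$, apply Lemma \ref{whitney} in $\hat B_k$ with an exponent $\beta_k$ to obtain $B_k'$, $\phi_k$, and $b_{k,r}$. We will choose $t_k,r_k\in(0,1]$ such that
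\begin{equation}\label{norm}
t_k^2\|b_{k,r_k}\|_{C^s}\leq2^{-k},
\end{equation}
and we set $V=V_0-\sum_kt_k^2b_{k,r_k}$. Then $V\in C^s$ and $h(V)=h(V_0)$, so $\bar H=0$.

Every element of $\Ss$ is constant outside $\bigcup_k\hat B_k$. By part (3) of the lemma, it has the same value on each $B_k'$. Since $\bar u$ attains its minimum on $K$, we have $\bar u=\min\bar u$ on $B_k'$.

Suppose that $\Ee(\epsi)\leq t_k/4$, and let $v=\min u+t_k\phi_k$. By \eqref{err}, $v-u\geq t_k/2$ on $B_k'$. Also $\{v>u\}\subset\hat B_k$, and $v\leq t_k$ by \eqref{minu}. Hence \eqref{cmp2} and part (1) of the lemma give
\begin{equation}\label{key}
\epsi t_k\leq C_k\big(\epsi t_k+t_k^2r_k^{2\beta_k-2}\big)^{1+1/\alpha}.
\end{equation}
The constant $C_k$ does not depend on $\epsi$ or on any of the $t_i$ and $r_i$. Therefore, $\Ee(\epsi)>t_k/4$ whenever \eqref{key} fails.

\smallskip
\emph{The case $s<2d-2$.}
Choose $\beta_k$ with $2\beta_k-2>s$. Then $\|b_{k,r}\|_{C^s}$ is bounded uniformly in $r$, so we can fix $t_k$ such that \eqref{norm} holds for every $r_k$. Next, choose $\epsi_k\downarrow0$ such that
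\[
\omega(\epsi)\leq t_k/4\quad\text{and}\quad C_k(2\epsi t_k)^{1+1/\alpha}<\epsi t_k\qquad\text{for }\epsi\leq\epsi_k .
\]
Finally, choose $r_k$ with $r_k^{2\beta_k-2}\leq\epsi_{k+1}$. Then \eqref{key} fails for $\epsi\in[\epsi_{k+1},\epsi_k]$. Thus $\Ee(\epsi)\geq\omega(\epsi)$ for all $\epsi\leq\epsi_1$.

\smallskip
\emph{The case $s\geq2d-2$.}
Let $\beta_k\to d$, and put
\[
t_k=\sigma_kr_k^{s/2-\beta_k+1},\qquad\epsi_k=M_kr_k^{sp/2+\beta_k-1}.
\]
By part (2) of the lemma, we can fix $\sigma_k\in(0,1]$ such that \eqref{norm} holds for every $r_k$. We then fix $M_k$ with $M_k\sigma_k>2^{1+1/\alpha}C_k$. We have
\[
\epsi_kt_k=M_k\sigma_kr_k^{s(1+1/\alpha)},\qquad t_k^2r_k^{2\beta_k-2}\leq r_k^s .
\]
For small $r_k$, we also have $\epsi_kt_k\leq r_k^s$, so \eqref{key} fails at $\epsi=\epsi_k$. Taking $r_k$ smaller still, we obtain $\epsi_k\leq1/k$ and
\[
\Ee(\epsi_k)>\frac{t_k}4\geq\epsi_k^{\theta_k+1/k},\qquad\theta_k=\frac{s/2-\beta_k+1}{sp/2+\beta_k-1}.
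\]
Since $\theta_k\to\frac{1-\kappa}{p+\kappa}$, the proof is complete.
\end{proof}

\end{document}
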